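# Which graph motif parameters count: a proof by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bläser, Curticapean, Dörfler and Ikenmeyer proved that a linear combination of induced subgraph counts, whose patterns have no isolated vertices, lies in the oracle version of #P exactly when its coefficients are nonnegative integers. Their proof passes through ordered graphs, a probabilistic construction and the Nešetřil–Rödl Ramsey theorem. We give a one-page proof that evaluates a single weighted sum in two ways and uses no outside result. The same argument gives an explicit linear query lower bound and applies to ordered graphs and relational structures.

## 1. The theorem and previous work

Write $\mathbb N=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. Graphs are finite and simple. A graph is *pure* if it has no isolated vertex.

Let $\#\mathrm{Ind}(H\to G)$ be the number of sets $S\subseteq V(G)$ with $G[S]\cong H$. A *graph motif parameter* [3] is a function

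$$\varphi(G)=\sum_{t=1}^s\alpha_t\cdot\#\mathrm{Ind}(H_t\to G),$$

where the *patterns* $H_t$ are pairwise non-isomorphic and the *coefficients* $\alpha_t$ are rational. Put $\alpha(F)=\alpha_t$ if $F\cong H_t$, and $\alpha(F)=0$ if $F$ is isomorphic to no pattern. Then

$$\varphi(G)=\sum_{S\subseteq V(G)}\alpha(G[S]).\tag{1}$$

**The model.** We use the model of [1]. A graph $G$ with numbered vertices is given by its number of vertices $n$, in binary, and an adjacency oracle. A *verifier* is a deterministic oracle machine that also receives a witness string $y$. The witness length and the running time are bounded by fixed polynomials in the bit length of $n$. The verifier *counts* $\varphi$ if it accepts exactly $\varphi(G)$ witnesses on every graph $G$. If such a verifier exists, $\varphi$ is *combinatorially interpretable*.

**Theorem 1** (Bläser, Curticapean, Dörfler and Ikenmeyer [1, §3.1]). *A graph motif parameter with pure patterns is combinatorially interpretable if and only if all its coefficients are nonnegative integers.*

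There are two versions of the model in [1]. In the total version, every oracle is read as a graph through its entries $uv$ with $u<v$. In the promise version, the verifier need only be correct on well-formed oracles. Our proof covers both. The upper bound reads only entries with $u<v$, and the lower bound uses only oracles that answer 1 on edges and 0 on all other strings.

**The previous proof.** The only proof of Theorem 1 known to us is that of [1, §5], which its authors call "delicate and technically demanding". It builds on work of Hertrampf, Vollmer and Wagner [5] and of Ikenmeyer and Pak [6] on closure properties of #P. It has five steps:

1. Reduce to ordered graphs, since unordered graphs lack the required Ramsey property.
2. Construct a *set-instantiator* by random planting and a union bound. This is a family of inputs on which the accepting paths behave monotonically.
3. Apply the Nešetřil–Rödl theorem [8] repeatedly, to make the machine agree locally with a parameter whose coefficients are nonnegative.
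4. Use a blow-up to exclude patterns with isolated vertices from that parameter.
5. Use linear independence to find an input on which the machine errs.

**What is new.** We replace these five steps by one double count. It shows that if a verifier counts $\varphi$ with $q$ queries on graphs with $km$ vertices, then every graph $H$ on $[k]$ satisfies

$$\sum_{S\subseteq[k]}\alpha(H[S])\left(\frac qm\right)^{k-|S|}\ \ge\ 0.\tag{$*$}$$

As $q/m\to0$, the left side tends to $\alpha(H)$.

Two ideas are borrowed. Hiding each vertex of a graph in its own block of otherwise isolated vertices comes from step 2 of [1]. Looking for signed weights that are nonnegative on every short computation is the standard dual method for nonnegative juntas and the Sherali–Adams hierarchy; see [2, 4, 7] for that setting. Our contribution is to apply an explicit product weighting to these graphs, so that the coefficient can be read off directly.

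Section 2 is the complete proof of Theorem 1. Section 3 contains extensions that the proof does not need.

## 2. Proof of Theorem 1

**Sufficiency.** Suppose that all coefficients lie in $\mathbb N$. By (1), $\varphi(G)$ is the number of pairs $(S,c)$ with $S\subseteq V(G)$ and $c$ an integer satisfying $1\le c\le\alpha(G[S])$. Both $|S|$ and $c$ are bounded by constants. Take these pairs as witnesses, with $S$ written as an increasing list. Each can be checked in polynomial time with a constant number of queries.

For the converse, suppose that a verifier counts $\varphi$.

**Integrality.** The graph $K_0$ with no vertices has $\alpha(K_0)=\varphi(K_1)\in\mathbb N$. For any other graph $H$, equation (1) gives

$$\alpha(H)=\varphi(H)-\sum_{S\subsetneq V(H)}\alpha(H[S]),$$

which is an integer by induction on $|V(H)|$.

**Nonnegativity.** Fix a graph $H$ on $[k]$, where $k\ge1$. Let $m\geq1$, and let $q$ bound the number of queries the verifier makes on graphs with $km$ vertices.

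*The inputs.* For $z\in\{0,1,\dots,m\}^k$, define a graph $G_z$ on the vertex set $[k]\times[m]$, numbered lexicographically. Call a vertex $(i,a)$ *active* if $z_i=a$. Join $(i,a)$ and $(j,b)$ exactly when both are active and $ij\in E(H)$.

Thus $G_z$ is a copy of $H[\{i:z_i\ne0\}]$ together with isolated vertices. Since $\alpha$ vanishes on every graph with an isolated vertex, (1) becomes

$$\varphi(G_z)=\sum_{S\subseteq\{i\,:\,z_i\ne0\}}\alpha(H[S]).\tag{2}$$

*The weights.* Put

$$w(0)=q-m,\qquad w(1)=\dots=w(m)=1,\qquad w(z)=\prod_{i=1}^k w(z_i).$$

The weight of a set is the sum of the weights of its elements. So $[m]$ has weight $m$, the set $\{0,\dots,m\}$ has weight $q$, and a *box* $A_1\times\dots\times A_k$ has weight $\prod_i w(A_i)$. We evaluate

$$W=\sum_z w(z)\,\varphi(G_z)$$

in two ways.

*Counting by patterns.* Fix $S\subseteq[k]$. The vectors $z$ with $z_i\ne0$ for all $i\in S$ form a box of weight $m^{|S|}q^{k-|S|}$. By (2),

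$$W=\sum_{S\subseteq[k]}\alpha(H[S])\,m^{|S|}q^{k-|S|}.\tag{3}$$

*Counting by witnesses.* Since the verifier counts $\varphi$,

$$W=\sum_y w\bigl(\{z:\ y\text{ is accepted on }G_z\}\bigr).\tag{4}$$

Fix $y$, and simulate the verifier on $G_z$ by a decision tree that inspects $z$. When the verifier queries a pair $(i,a),(j,b)$ with $ij\in E(H)$, the tree makes the two tests "$z_i=a$?" and "$z_j=b$?". These determine the answer. Every other query has answer 0 regardless of $z$. Since $ij\in E(H)$ implies $i\ne j$, each coordinate is tested at most $q$ times in any run.

Each test concerns one coordinate, so the vectors $z$ arriving at a given reachable leaf form a box $A_1\times\dots\times A_k$. For each $i$ there are two cases.

- Some test on $z_i$ succeeded. Then $A_i=\{a\}$ with $a\in[m]$, and $w(A_i)=1$.
- No test on $z_i$ succeeded. Then $A_i$ is $\{0,\dots,m\}$ with at most $q$ elements of $[m]$ removed, and $w(A_i)\ge q-q=0$.

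So each such box has nonnegative weight. The set in (4) is the disjoint union of the boxes at the accepting leaves. Hence $W\ge0$.

*Conclusion.* Dividing (3) by $m^k$ gives $(*)$. Now let $m\to\infty$. We can take $q$ polynomial in $\log(km)$, so $q/m\to0$. Only the term $S=[k]$ survives, and therefore $\alpha(H)\ge0$. ∎

## 3. Extensions

### 3.1 An explicit query bound

The proof of $(*)$ uses one input size and only the bound on queries. It therefore holds for nonuniform verifiers with unrestricted running time and any finite set of witnesses.

**Corollary 2.** *Let $\varphi$ have pure patterns and integer coefficients of absolute value at most $B$. Suppose that a pattern with $k\ge1$ vertices has a negative coefficient. Then any such verifier that counts $\varphi$ on all $n$-vertex graphs, where $n\ge k$, needs at least $\lfloor n/k\rfloor/(2Bk)$ queries.*

*Proof.* Let $H$ be that pattern and put $m=\lfloor n/k\rfloor$. Adding $n-km$ isolated vertices to each $G_z$ does not affect the proof of $(*)$. Since $\alpha(H)\le-1$, we obtain

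$$1\le B\bigl((1+q/m)^k-1\bigr)\le B\bigl(e^{kq/m}-1\bigr).$$

As $B\ge1$, it follows that $kq/m\ge\ln(1+1/B)\ge1/(2B)$. ∎

The linear order in $n$ cannot be improved in general. Consider the running example of [1], with $\#F$ denoting the number of induced copies of $F$:

$$f=\#K_2-\#K_3+\#\mathrm{paw}+2\,\#\mathrm{diamond}+4\,\#K_4 .$$

For $H=K_3$, inequality $(*)$ reads $-1+3q/m\ge0$. So $q\ge\lfloor n/3\rfloor/3$.

For the upper bound, let $N(T)$ be the set of vertices outside a triangle $T$ that have a neighbour in $T$. The last three patterns of $f$ are the connected four-vertex graphs containing a triangle. They contain 1, 2 and 4 triangles respectively, so

$$f(G)=|E(G)|+\sum_T\bigl(|N(T)|-1\bigr).$$

Thus $f$ counts two kinds of objects:

- the pairs $(T,v)$ in which $v$ is an element of $N(T)$ other than the least one;
- the edges of $G$, omitting the first edge of each component that is a triangle.

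Each can be checked by reading at most three rows of the adjacency matrix, so $3n$ queries suffice.

### 3.2 Ordered graphs and relational structures

Fix relation symbols $R_1,\dots,R_\ell$ of positive arities. As in [1, Appendix B], the entries of each relation may be sets, multisets, or tuples with or without repetitions. An oracle query asks for the truth value of one entry. Structures may also be linearly ordered, in which case an input is ordered by its vertex numbers.

Fix default values $p_1,\dots,p_\ell\in\{0,1\}$. A vertex is *padding* if, for each $r$, every possible entry of $R_r$ containing that vertex has value $p_r$. A structure is *pure* if it has no padding vertex.

**Theorem 3.** *Let $\mathcal U$ be a class of structures closed under isomorphism, taking induced substructures, and adding padding vertices (at any position, in the ordered case). Let $\varphi$ be a rational linear combination of induced counts of pairwise non-isomorphic pure members of $\mathcal U$. Some verifier counts $\varphi$ on $\mathcal U$ if and only if all coefficients lie in $\mathbb N$.*

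*Proof.* Sufficiency and integrality are as before, with a single padding vertex in place of $K_1$.

Let $H\in\mathcal U$ have vertex set $[k]$, numbered according to its order if it has one. Define $G_z$ on $[k]\times[m]$ as follows. An entry whose vertices are all active takes the value of the corresponding entry of $H$. Every other entry of $R_r$ takes the value $p_r$.

With the lexicographic order, $G_z$ is a copy of $H[\{i:z_i\ne0\}]$ with padding vertices added. So it lies in $\mathcal U$. Equation (2) holds because a padding vertex remains padding in every induced substructure containing it.

A query to $R_r$ containing two distinct vertices with the same first coordinate has answer $p_r$ for every $z$. Any other query is answered by testing which of its distinct vertices are active. This tests each coordinate of $z$ at most once, so the double count applies unchanged. ∎

The classes in [1, Appendix B] are defined by forbidding induced copies of certain pure structures, so they have the required closure properties. The additional assumption there, that the forbidden structures are *irreducible*, is not needed. Theorem 3 also covers coloured graphs when one colour occurs in no pattern: encode the other colours by unary relations and take all defaults to be 0.

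### 3.3 The categorical version

The categorical theorem of [1, Appendix C.2] takes the existence of set-instantiators as a hypothesis. A separate short argument removes Ramsey theory from this theorem too.

The setting is a category with a proper factorization system $(\mathcal E,\mathcal M)$, in which each object $c$ has a finite poset $\mathcal P(c)$ of $\mathcal M$-subobjects. A motif parameter has the form

$$\varphi(c)=\sum_{g\in\mathcal P(c)}\alpha(\operatorname{dom}g),$$

where $\alpha$ is invariant under isomorphism.

Suppose that a nondeterministic machine has exactly $\varphi(I)$ accepting paths on each valid input $I$. A *set-instantiator* for $c$ supplies:

- inputs $I_f$, for $f\in\mathcal P(c)$, with $\varphi(I_f)=\varphi(\operatorname{dom}f)$;
- a partial map $\pi$ from computation paths to $\mathcal P(c)$, such that $\tau$ is an accepting path on $I_f$ exactly when $\pi(\tau)$ is defined and $\pi(\tau)\le f$.

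The theorem in [1] concludes that all coefficients lie in $\mathbb N$. It assumes a set-instantiator for every $c$, together with Ramsey, joint embedding and blow-up properties. These last three assumptions can be dropped.

**Proposition 4.** *If a set-instantiator for $c$ exists, then $\alpha(c)\in\mathbb N$.*

*Proof.* Let $f\in\mathcal P(c)$. Composition with $f$ is a domain-preserving bijection from $\mathcal P(\operatorname{dom}f)$ to $\{g\in\mathcal P(c):g\le f\}$. It is injective because $f$ is monic. It is surjective by the standard cancellation rule for factorization systems: $f\in\mathcal M$ and $fh\in\mathcal M$ imply $h\in\mathcal M$. Hence

$$\sum_{g\le f}\alpha(\operatorname{dom}g)=\varphi(\operatorname{dom}f)=\varphi(I_f)=\sum_{g\le f}|\pi^{-1}(g)|.$$

Induction over the finite poset gives $\alpha(\operatorname{dom}f)=|\pi^{-1}(f)|$ for every $f$. Take $f=\mathrm{id}_c$. ∎

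The applications in [1] to vector spaces and parameter sets construct set-instantiators for those categories. We do not revisit these constructions.
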